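\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\def\bx{\mathbf x}
\def\bX{\mathbf X}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Oracle properties of generalised additive models\\ with shape constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator in generalised additive models whose components are linear, monotone, convex or concave. Chen and Samworth proved that it is uniformly consistent on compact sets. For dependent covariates with a positive, H\"older continuous density on a cube, we show that each fitted component is close to the oracle estimator that knows all the other components. When the H\"older exponent exceeds $1/2$, the distance is $O_p(n^{-1/2})$, whatever the true components may be. We deduce the optimal uniform rates of convergence and the pointwise limit distributions. In particular, a convex component is estimated at rate $n^{-2/5}$ even if other components are merely monotone, provided that the exponent exceeds $1/5$. An example shows that this threshold is sharp.
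\end{abstract}

\section{Introduction}

A generalised additive model \citep{HT1990} lets the law of a response $Y$, given covariates $\bX=(X_1,\ldots,X_d)^T$, belong to an exponential family with natural parameter
\[
f_0(\bX)=c_0+\sum_{j=1}^d f_{0,j}(X_j).
\]
\citet{CS2016} proposed to restrict each component by one of the nine shapes in Table~\ref{Tab:shapes} and to maximise the likelihood. This defines the shape-constrained maximum likelihood estimator (SCMLE), which has no tuning parameters. Their main theorem says that the SCMLE is uniformly consistent on compact sets when $f_0$ is continuous. It gives neither a rate nor a limit distribution.

\begin{table}[!ht]
\centering
\begin{tabular}{cl|cl|cl}\hline
1 & linear & 2 & increasing & 3 & decreasing\\
4 & convex & 5 & convex increasing & 6 & convex decreasing\\
7 & concave & 8 & concave increasing & 9 & concave decreasing\\\hline
\end{tabular}
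\caption{The nine shapes, labelled as in \citet{CS2016}. Monotonicity is not required to be strict.}
\label{Tab:shapes}
\end{table}

The natural benchmark for the $j$th component is the \emph{oracle estimator}, which is computed in the same way but with the other components known. In this paper we compare the SCMLE with this benchmark for every combination of the nine shapes and for the Gaussian, Gamma, Poisson and Binomial families. Theorem~\ref{Thm:oracle} in Section~\ref{Sec:gam} bounds the distance between the two estimators. It allows the true components to have jumps, kinks and flat parts. Theorem~\ref{Thm:uniform} turns uniform consistency into a uniform rate, governed by the smoothness of the component being estimated, and Theorem~\ref{Thm:limit} gives the pointwise limit distributions.

There is one case in which the oracle property can fail: a convex or concave component, fitted together with a merely monotone one, under a rough design density. In Section~\ref{Sec:design} we locate the threshold for this failure. The proofs are in the Appendix, with three auxiliary arguments postponed to the supplementary material that follows it.

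The closest earlier work is that of \citet{MY2007}. They stated an oracle property, with an error of $o_p(n^{-1/3})$ in supremum norm, for least squares with monotone components that are strictly increasing and have bounded derivatives. They conjectured that flat parts can be allowed. \citet[Remark~2.3]{Ren2026} points out that their argument uses a uniform bound on the fitted components for which no complete proof is available. We do not use such a bound. On a product lattice the least squares problem splits into univariate ones \citep{GS2018}, and in that setting \citet{Ren2026} derives limit distributions for monotone components. \citet{HW2018} give oracle inequalities in $L_2$ for a shape-constrained component in additive least squares. For a shape-constrained additive Cox model, \citet{LLQ2024} obtain $L_2$ rates, but their bound for every component slows to $n^{-1/3}$ as soon as one component is monotone. For estimators with tuning parameters, oracle results are due to \citet{HM2004} and \citet{vdGM2014}, among others. From the univariate theory we borrow the perturbation method of \citet{GJW2001b} and \citet{DFJ2004}, and the idea behind Marshall's lemma \citep{Marshall1970,DRW2007}, that integrated errors are much smaller than pointwise errors.

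\section{Generalised additive models with shape constraints}
\label{Sec:gam}

\subsection{Maximum likelihood and oracle estimation}

The Gaussian, Gamma, Poisson and Binomial families have log-partition functions $B(\eta)=\eta^2/2$, $-\log(-\eta)$, $e^\eta$ and $\log(1+e^\eta)$ respectively. The Binomial response is scaled to lie in $[0,1]$. At natural parameter $\eta$, the mean is $\mu(\eta)=B'(\eta)$ and the variance is $\phi_0B''(\eta)$, where $\phi_0$ is the dispersion parameter.

Fix labels $l_1,\ldots,l_d$. Let $\cK_j$ be the cone of functions $[0,1]\to\mathbb{R}$ with shape $l_j$, and let $\cF$ be the set of functions $\bx\mapsto\sum_jg_j(x_j)$ with $g_j\in\cK_j$. Put
\[
L_n(f)=\frac1n\sum_{i=1}^n\{B(f(\bX_i))-Y_if(\bX_i)\}.
\]
A summand is interpreted as a limit if $f(\bX_i)=\pm\infty$, and as $+\infty$ in the Gamma family if $f(\bX_i)\ge0$. An SCMLE is any minimiser $\hat f_n$ of $L_n$ over the pointwise closure of $\cF$. It exists by \citet[Proposition~1]{CS2016}, but it need not be unique and may take infinite values. An oracle estimator of the $j$th component is any minimiser of $g\mapsto L_n(f_0-f_{0,j}+g)$ over the pointwise closure of $\cK_j$.

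Components are defined only up to constants. We fix $J=[a_0,1-a_0]$ with $0<a_0\le1/4$ and require $\int_Jf_{0,j}=0$. If $\hat f_n$ is finite on $J^d$, we write it there as $\hat c_n+\sum_j\hat f_{n,j}(x_j)$ with $\int_J\hat f_{n,j}=0$. Likewise, $\tilde f_{n,j}$ denotes an oracle estimator minus its average over $J$.

\subsection{Distance from the oracle}

Our assumptions are the following.
\begin{enumerate}
\item[\textbf{(A.1)}] The pairs $(\bX,Y),(\bX_1,Y_1),(\bX_2,Y_2),\ldots$ are independent and identically distributed.
\item[\textbf{(A.2)}] $\bX$ has a density $p$ on $[0,1]^d$ that is strictly positive and H\"older continuous with exponent $s\in(0,1]$.
\item[\textbf{(A.3)}] Given $\bX$, the response follows one of the four families with natural parameter $f_0(\bX)$, where $f_0\in\cF$. In the Gamma family, $\sup f_0<0$.
\end{enumerate}
Let $k_j=1$ if $l_j\in\{2,3\}$ and $k_j=2$ otherwise. Put $\alpha=\min_jk_j$ and
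\[
\rho_n=\begin{cases}n^{-1/2},&s>1/2,\\ n^{-(\alpha+s)/(2\alpha+1)}\log^2n,&s\le1/2.\end{cases}
\]

\begin{thm}
\label{Thm:oracle}
Assume \textbf{(A.1)}--\textbf{(A.3)}. With probability tending to one, every SCMLE is finite on $J^d$ and every oracle estimator is finite on $J$. Moreover, $\hat c_n-c_0=O_p(\rho_n)$ and, for each $j$,
\[
\frac1n\sum_{i=1}^n(\hat f_{n,j}-\tilde f_{n,j})^2(X_{ij})\one_J(X_{ij})=O_p(\rho_n^2),\qquad \int_J|\hat f_{n,j}-\tilde f_{n,j}|=O_p(\rho_n).
\]
These bounds hold uniformly over all choices of the estimators.
\end{thm}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\item The order $n^{-1/2}$ cannot be improved. It is already the exact order of the difference for two correlated linear components in the Gaussian family.
\item Nothing is assumed about the components beyond their shapes. Since $\rho_n=o(n^{-1/3})$, the theorem gives a mean-square form of the conjecture of \citet{MY2007} on flat parts. Theorem~\ref{Thm:limit} gives a pointwise form.
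\item The idea of the proof is easiest to see in the Gaussian case. Let $\tilde e_j$ be the error of the $j$th oracle estimator and $D_j$ the difference between the two estimators, both before centring. Adding the optimality conditions of the two procedures gives, in the empirical inner product,
\[
\Bigl\|\sum_jD_j\Bigr\|_n^2\le-\sum_{j\ne k}\langle\tilde e_k,D_j\rangle_n.
\]
Each term on the right pairs functions of different covariates, and is therefore close to a smooth linear functional of $\tilde e_k$. Such functionals are much smaller than $\tilde e_k$ itself.
\end{enumerate}

\subsection{Rates of convergence and limit distributions}

As usual, H\"older order $\beta\in(1,2]$ means that the derivative is H\"older continuous with exponent $\beta-1$.

\begin{thm}
\label{Thm:uniform}
Assume \textbf{(A.1)}--\textbf{(A.3)}. If $f_{0,j}$ is H\"older of order $\beta\in(0,k_j]$ on a neighbourhood of $J$, then, uniformly over all SCMLEs,
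\[
\sup_{x\in J}|\hat f_{n,j}(x)-f_{0,j}(x)|=O_p\biggl\{\Bigl(\frac{\log n}{n}\Bigr)^{\beta/(2\beta+1)}+\rho_n\biggr\}.
\]
If $f_{0,j}$ is a polynomial of degree less than $k_j$ on a neighbourhood of $J$, the bound is $O_p(\rho_n)$.
\end{thm}

For $\beta=k_j$, the first term is $(\log n/n)^{1/3}$ or $(\log n/n)^{2/5}$. These are the optimal univariate rates in supremum norm \citep{Stone1982}. The term $\rho_n$ is negligible under the condition
\begin{enumerate}
\item[\textbf{(A.4)}] $k_j=\alpha$ or $s>1/5$,
\end{enumerate}
which implies $\rho_n=o(n^{-k_j/(2k_j+1)})$. This condition is a restriction only when $k_j=2$ and some other component has label 2 or 3.

Let $\mathbb{W}$ be a two-sided standard Brownian motion, and set $Z_1(t)=\mathbb{W}(t)+t^2$ and $Z_2(t)=\int_0^t\mathbb{W}+t^4$. Let $H_1$ be the greatest convex minorant of $Z_1$. It is almost surely differentiable at zero, and $H_1'(0)/2$ has Chernoff's distribution. By \citet[Theorem~2.1]{GJW2001a}, there is an almost surely unique random function $H_2$, the invelope, such that $H_2\ge Z_2$, the second derivative $H_2''$ is convex and $\int(H_2-Z_2)\,dH_2^{(3)}=0$. Finally, let
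\[
w=B''(f_0),\qquad q_j(x_j)=\int w(\bx)p(\bx)\,d\bx_{-j},\qquad\sigma_j^2(x)=\phi_0/q_j(x).
\]

\begin{thm}
\label{Thm:limit}
Assume \textbf{(A.1)}--\textbf{(A.4)} for an index $j$ with $l_j\ne1$, and write $k=k_j$. Suppose that $f_{0,j}$ is $k$ times continuously differentiable near an interior point $x$ of $J$. Then, for any measurable choice of the estimators, $\hat f_{n,j}(x)-\tilde f_{n,j}(x)=o_p(n^{-k/(2k+1)})$ and
\[
n^{k/(2k+1)}\{\hat f_{n,j}(x)-f_{0,j}(x)\}\stackrel{d}{\to}\sgn\bigl(f_{0,j}^{(k)}(x)\bigr)\biggl\{\frac{\sigma_j^{2k}(x)\,|f_{0,j}^{(k)}(x)|}{(2k)!}\biggr\}^{1/(2k+1)}H_k^{(k)}(0).
\]
If the hypotheses hold for several components, each at its own point, then the convergence is joint and the limits are independent.
\end{thm}

\section{The role of the design density}
\label{Sec:design}

A monotone estimator cannot follow the truth on scales much below $n^{-1/3}$. If the design density oscillates near that scale, the resulting bias can leak into the other components.

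\begin{thm}
\label{Thm:sharp}
Consider the Gaussian family with $\phi_0=1$, $d=2$ and $(l_1,l_2)=(4,2)$. For every $s\in(0,1/2]$, there are a density $p$ satisfying \textbf{(A.2)} and a Lipschitz increasing function $f_{0,2}$ with the following property. Let either $f_{0,1}(x)=x^2+\mathrm{const}$ and $\tau_n=(\log n/n)^{2/5}$, or $f_{0,1}=0$ and $\tau_n=n^{-1/2}$. Then
\[
\sup_{x\in J}|\tilde f_{n,1}(x)-f_{0,1}(x)|=O_p(\tau_n),\qquad\sup_{x\in J}|\hat f_{n,1}(x)-f_{0,1}(x)+(x-1/2)\theta_n|=O_p(\tau_n),
\]
where the random variable $\theta_n$ satisfies $\mathbb{P}\{\theta_n\ge n^{-(1+s)/3}(\log n)^{-3}\}\to1$.
\end{thm}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\item For $s<1/5$, the quadratic example gives $n^{2/5}|\hat f_{n,1}(x)-f_{0,1}(x)|\to\infty$ in probability at every $x\in J\setminus\{1/2\}$. Hence $1/5$ cannot be lowered in \textbf{(A.4)}. The example $f_{0,1}=0$ shows that, for $\alpha=1$ and $s<1/2$, the rate $\rho_n$ is exact up to a logarithmic factor.
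\item We do not decide the case $s=1/5$, or whether $\rho_n$ is exact when $\alpha=2$ and $s<1/2$.
\item The consistency theorem of \citet{CS2016} holds almost surely and allows unbounded support. Our conclusions hold in probability and require \textbf{(A.2)}. The estimator is unchanged by an increasing reparametrisation of a covariate with label 2 or 3, so for such covariates \textbf{(A.2)} and \textbf{(A.3)} need only hold after reparametrisation. Other unbounded covariates, and index models, are not covered.
\end{enumerate}

\section{Appendix}

We write $\Pn$ and $P$ for the empirical measure and the law of $(\bX,Y)$, and $\varepsilon=Y-\mu(f_0(\bX))$. A function attached to coordinate $j$ is evaluated at $X_j$. The norms $\|\cdot\|_q$ and the size $|I|$ of a set refer to Lebesgue measure. Put $f_j=f_{0,j}+c_0/d$, so that $f_0=\sum_jf_j$. Each $f_j$ has bounded variation. If $k_j=2$, we may take $f_j$ to be continuous on $[0,1]$ by changing its values at the endpoints.

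Choose $\theta>0$ such that the closed $2\theta$-neighbourhood $\Theta$ of $[\inf f_0,\sup f_0]$ lies in $\dom(B)$. For $\eta$ in the $\theta$-neighbourhood and $\eta+u\in\dom(B)$,
\begin{equation}
\label{Eq:curv}
|\mu(\eta+u)-\mu(\eta)|\gtrsim\min(|u|,1),\qquad B(\eta+u)-B(\eta)-\mu(\eta)u\gtrsim\min(u^2,1).
\end{equation}
Define
\[
h_0=\frac{\log^3n}{n},\qquad h_1=\frac{\log^5n}{n},\qquad J_n=[h_1,1-h_1],\qquad\xi(h)=\Bigl\{\frac{h\log(3/h)}{n}\Bigr\}^{1/2}+h_0.
\]
On $(0,1]$, the function $\xi(h)$ increases and $\xi(h)/h$ decreases.

Fix $\epsilon>0$. We take $n$ large and work on an event of probability at least $1-\epsilon$. This event is the intersection of finitely many events specified below, none of which depends on the choice of the estimators. The constants $c$ and $C$, and those implicit in $\lesssim$, may depend on $\epsilon$, $J$ and the law of $(\bX,Y)$.

\subsection{Preliminary results}

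\begin{lem}
\label{Lem:prob}
Let $W$ be a deterministic measurable function on $[0,1]^d$, which may depend on $n$ but is bounded uniformly in $n$. With probability at least $1-\epsilon$, the following hold for all $j\ne k$ and all intervals $I\subseteq[0,1]$.
\begin{enumerate}[(a)]
\item $\max_i|Y_i|\lesssim\log n$ and $\Pn\one_I(X_j)\lesssim|I|+h_0$. If $|I|\ge h_0$, then $\Pn\one_I(X_j)\gtrsim|I|$.
\item $|\Pn\varepsilon\one_I(X_j)|+|(\Pn-P)W\one_I(X_j)|\lesssim\xi(|I|)$.
\item For all functions $a$ and $b$ whose suprema and total variations are $O(1)$,
\[
|(\Pn-P)Wa(X_j)b(X_k)|\lesssim\frac{\log n}{\sqrt n}\bigl(\|a\|_1^{1/2}\|b\|_2+\|a\|_2\|b\|_1^{1/2}\bigr)+\frac{\log n}{n}\bigl(\sup|a|+\sup|b|\bigr)+n^{-5/4}.
\]
\end{enumerate}
\end{lem}

The proof is in the supplementary material. By summation by parts, (b) remains valid if $\one_I$ is multiplied by any function of $X_j$, random or not, whose supremum and variation on $I$ are $O(1)$.

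Next we deal with infinite fitted values. For $g\in\cK_j$ and $r\in\mathbb{R}^n$, call $(g,r)$ \emph{stationary} if $\Pn rg=0$ and $\Pn ru\le0$ for all $u\in\cK_j$.

\begin{lem}
\label{Lem:approx}
Let $f^m=\sum_jg_j^m\in\cF$ converge pointwise to an SCMLE. Then $L_n(f^m)\to\inf_\cF L_n$, and $r_i=\lim_m\{Y_i-\mu(f^m(\bX_i))\}$ exists and is finite. For each $j$, there are $\check g_j^m\in\cK_j$ such that $(\check g_j^m,r)$ is stationary and $\check g_j^m-g_j^m\to0$ at the design points. The same holds for an oracle estimator, with only its own coordinate varying.
\end{lem}
\begin{proof}
The convergence of $L_n(f^m)$ follows from the definition of $L_n$. An infinite fitted value can occur only for a Poisson response $0$ or a Binomial response $0$ or $1$, and then $r_i=0$. Compare the SCMLE with the limits of $f^m+tu$, for $u\in\cK_j$ and $t>0$, and of $(1+t)f^m$, for $|t|<1$. Differentiating at $t=0$ gives $\Pn ru\le0$ and $\Pn rf^m\to0$. Hence $\Pn rg_j^m\to0$ for each $j$.

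The restriction of $\cK_j$ to the design points is a finitely generated cone; its generators are constant, linear, step or hinge functions. Expand $g_j^m$ in these generators. The coefficient of any generator $u$ with $\Pn ru<0$ tends to zero. Deleting these terms gives $\check g_j^m$.
\end{proof}

We call $f^m$, for large $m$, an \emph{approximant} with residual vector $r$. The data are fixed while $m\to\infty$, so every term that vanishes with $m$ can be made smaller than $n^{-10}$. We omit such terms and the index $m$. In particular, bounds at the design points pass between $g_j^m$ and its stationary version $\check g_j^m$. Values between design points are controlled by the next lemma.

\begin{lem}
\label{Lem:shape}
Let $F$ be monotone, convex or concave on $[x-h,x+h]$. If every subinterval of length $h/4$ contains points $u$ and $v$ with $F(u)\le t$ and $F(v)\ge-t$, where $t\ge0$, then $|F(x)|\le2t$.
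\end{lem}
\begin{proof}
The monotone case is immediate. If $F$ is convex, then $F(x)\le t$, because $x$ lies between two points of type $u$. Take $v\in[x,x+h/4]$ and $u\in[x+3h/4,x+h]$. Then $\lambda=(v-x)/(u-v)\le1/2$, and $F(x)\ge(1+\lambda)F(v)-\lambda F(u)\ge-2t$. For concave $F$, consider $-F$.
\end{proof}

Let $(g,r)$ be stationary. Call $\psi$ \emph{admissible} if, for some $t>0$, the function $g+t\psi$ agrees at the design points with a member of $\cK_j$. Then $\Pn r\psi\le0$. Changes of sign and reflection reduce every label to one of 1, 2, 4 and 5.

For label 2, the \emph{pieces} of $g$ are the maximal runs of design points on which it is constant. The indicator of a piece and its negative are both admissible. For labels 1, 4 and 5, interpolate $g$ linearly. Its \emph{knots} are the two extreme design points and the points at which its slope changes, and its pieces are the intervals between consecutive knots. For labels 4 and 5 we use the following fact.
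\begin{quote}
$(*)$ Let $a<b$ be knots and let $\psi$ be convex on $[a,b]$. Then $\psi\one_{[a,b]}$ is admissible once any negative value at $a$ or $b$ is replaced by zero; no replacement is made at an extreme design point. In the \emph{flat case}, where the label is 5, $a$ is the smallest design point and $g$ is constant on its first piece, $\psi$ must also be increasing.
\end{quote}
Indeed, the linear interpolant of this vector has concave kinks only at $a$ and $b$, where $g$ has strictly convex kinks. For label 5, its initial slope is non-negative whenever that of $g$ is zero.

Write $\clip(u)=\max\{-1,\min(u,1)\}$. For $\zeta\in\mathbb{R}^n$ and an interval $I$, let
\[
N_\zeta(I)=\sup\bigl\{|\Pn\zeta\one_{I''}(X_j)|/|I'|:\ I\subseteq I'\subseteq[0,1],\ I''\subseteq I'\bigr\},
\]
where $I'$ and $I''$ are intervals.

\begin{lem}
\label{Lem:excursion}
Let $(g,r)$ be stationary, let $f\in\cK_j$ and put $e=g-f$. Suppose that $r=\zeta-z$, where $z_i=\lambda_i\clip(e(X_{ij}))$ and $\lambda_i\gtrsim1$. Then every interval $I$ with $|I|\ge h_1/4$ and $N_\zeta(I)\le c$ contains design points $u$ and $v$ with $e(u)\le CN_\zeta(I)$ and $e(v)\ge-CN_\zeta(I)$.
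\end{lem}

The proof is in the supplementary material. No bound on $g$ is required. Let $\omega_j(x,h)$ be the error of the best uniform approximation to $f_j$ on $[x-h,x+h]$ by a polynomial of degree less than $k_j$. Apply Lemma~\ref{Lem:excursion} with $f=f_j$, and then Lemma~\ref{Lem:shape} to $g$ minus that polynomial. For $h\ge h_1$ and $[x-h,x+h]\subseteq[0,1]$, this gives
\begin{equation}
\label{Eq:point}
|g(x)-f_j(x)|\lesssim\omega_j(x,h)+\sup\bigl\{N_\zeta(I):I\subseteq[x-h,x+h],\ |I|=h/4\bigr\},
\end{equation}
provided that the supremum is at most $c$. The bound holds for every member of $\cK_j$ with the same values at the design points.

Call $g\in\cK_j$ \emph{tame} on a set if, uniformly on that set,
\[
\inf f_j-o(1)\le g\le\sup f_j+o(1)\quad\text{when }k_j=1,\qquad g=f_j+o(1)\quad\text{when }k_j=2.
\]
Let $h=o(1)$, and suppose that every subinterval of $[x-h,x+h]$ of length $h/4$ contains a point where $g-f_j\le o(1)$ and a point where $g-f_j\ge-o(1)$. Then $g$ is tame at $x$. This follows from monotonicity if $k_j=1$, and from Lemma~\ref{Lem:shape} and the uniform continuity of $f_j$ if $k_j=2$.

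\begin{lem}
\label{Lem:boundary}
Let $h_1\le\delta=o(1)$. Let $f=\sum_jg_j$ be an approximant, of an SCMLE or of an oracle fit, whose components are tame on $[\delta,1-\delta]$. Then $|r_i|\lesssim\log n$ whenever $\bX_i\in[2\delta,1-2\delta]^d$, and the sum of the remaining $|r_i|$ is $O(n\delta\log^2n)$.
\end{lem}

This lemma is also proved in the supplementary material. Now fix approximants $\tilde g_j$ of the oracle estimators of the $f_j$, with residual vectors $\tilde r_j$. Write $\tilde e_j=\tilde g_j-f_j$, $\tilde\eta_j=f_0+\tilde e_j$ and $\tilde\mu_j=Y-\tilde r_j$.

\begin{prop}
\label{Prop:univariate}
For each $j$, the following hold.
\begin{enumerate}[(a)]
\item If $h\ge h_1$ and $[x-h,x+h]\subseteq[0,1]$, then $|\tilde e_j(x)|\lesssim\omega_j(x,h)+\{\log(3/h)/(nh)\}^{1/2}$. Moreover, $\tilde g_j$ is tame on $J_n$, and $\max_i|\tilde\mu_{j,i}|\lesssim\log^7n$.
\item $\|\tilde e_j\one_{J_n}\|_2\lesssim(\log n/n)^{1/3}$ and $\|\tilde e_j\one_{J_n}\|_1\lesssim(\log n/n)^{\alpha/(2\alpha+1)}$.
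\item Uniformly over intervals $I\subseteq J_n$ and over $\bx_{-j}$,
\[
\Bigl|\int_I\tilde e_j(x_j)\,dx_j\Bigr|+\Bigl|\int_I\tilde e_j(x_j)w(\bx)p(\bx)\,dx_j\Bigr|\lesssim\rho_n.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) By \eqref{Eq:curv}, Lemma~\ref{Lem:excursion} applies with $\zeta=\varepsilon$ and $z=\mu(\tilde\eta_j)-\mu(f_0)$. Lemma~\ref{Lem:prob}(b) gives $N_\varepsilon(I)\lesssim\xi(|I|)/|I|$, which is $o(1)$ for $|I|\ge h_1/4$. This proves the first two claims. The third follows from Lemma~\ref{Lem:boundary} with $\delta=h_1$.

(b) Since $f_j$ has bounded variation, $\int\omega_j(x,h)\,dx\lesssim h$. Use (a) with $h=\max\{h_1,C\log n/(nt^2)\}$ and Markov's inequality. This gives
\[
|\{x\in J_n:|\tilde e_j(x)|>t\}|\lesssim\min\Bigl\{1,\frac{\log n}{nt^3}+\frac{h_1}{t}\Bigr\}.
\]
As $\tilde e_j$ is bounded on $J_n$, integration yields the $L_2$ bound, and hence the $L_1$ bound for $\alpha=1$.

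If $\alpha=2$, then $f_j$ is convex or concave. For $u\le1/4$ and $h\le u/2$, the variation of $f_j'$ on $[u/2,5u/2]$ is $O(1/u)$, so $\int_u^{2u}\omega_j(x,h)\,dx\lesssim h^2/u$. Taking $h=u(nu/\log n)^{-1/5}$ gives $\int_u^{2u}|\tilde e_j|\lesssim u^{3/5}(\log n/n)^{2/5}$. Sum over dyadic $u\ge n^{-1/2}$, and argue in the same way from the right endpoint. The rest of $J_n$ contributes $O(n^{-1/2})$.

(c) We first prove a local version of Marshall's lemma: for all intervals $I\subseteq J_n$,
\begin{equation}
\label{Eq:marshall}
|\Pn z\one_I|\lesssim\xi(|I|)+h_1.
\end{equation}
On $J_n$ we have $|z|\lesssim|\tilde e_j|\lesssim1$. On each piece, $\tilde e_j$ is monotone, convex or concave. By Lemmas~\ref{Lem:excursion} and~\ref{Lem:shape}, therefore, $|\tilde e_j(x)|\lesssim\xi(h)/h$ at any design point at distance $h\ge h_1$ from the nearer end of its piece. Summing over dyadic values of this distance shows that $\Pn|z|\one_{I'}\lesssim\xi(|I|)+h_1$ for any subinterval $I'$ of $I$ within a single piece.

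Removing at most two such subintervals from $I$ leaves a union $[a,b]$ of whole pieces, possibly empty. For label 2, $\Pn\tilde r_j\one_{[a,b]}=0$. For labels 4 and 5, $(*)$ gives $\Pn\tilde r_j\one_{[a,b]}\le0\le\Pn\tilde r_j\one_{(a,b)}$. For label 1 there is only one piece, so nothing is left. Since $z=\varepsilon-\tilde r_j$, \eqref{Eq:marshall} follows from Lemma~\ref{Lem:prob}(b).

On $J_n$, the function $\tilde e_j$ has variation $O(1)$, and $z=w\tilde e_j+O(\tilde e_j^2)$. Thus Lemma~\ref{Lem:prob}(b) turns \eqref{Eq:marshall} into
\begin{equation}
\label{Eq:marshall2}
\Bigl|\int_I\tilde e_jq_j\Bigr|\lesssim\xi(|I|)+h_1+\int_I\tilde e_j^2.
\end{equation}
We finish with a summation argument in the manner of \citet{Young1936}. Let $T(x)$ be $x$ plus the variation of $f_j$ on $[0,x]$. Let $\chi$ be either $1/q_j$ or $w(\cdot,\bx_{-j})p(\cdot,\bx_{-j})/q_j$. Then $\chi$ is bounded and $|\chi(x)-\chi(y)|\lesssim|T(x)-T(y)|^s$.

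The preimages under $T$ of the dyadic intervals of length $2^{-l}$ form nested partitions of $I$. The $l$th partition has $O(2^l)$ cells, each an interval of length at most $2^{-l}$. Let $\chi_l$ be constant on each cell and equal to some value of $\chi$ there, so that $|\chi-\chi_l|\lesssim2^{-ls}$. Telescoping up to level $M$ and using \eqref{Eq:marshall2},
\[
\Bigl|\int_I\tilde e_jq_j\chi\Bigr|\lesssim\sum_{l=0}^M2^{-ls}\Bigl[2^l\{\xi(2^{-l})+h_1\}+\|\tilde e_j\one_{J_n}\|_2^2\Bigr]+2^{-Ms}\|\tilde e_j\one_{J_n}\|_1.
\]
Take $2^M\asymp n^{1/(2\alpha+1)}$. By (b), the right-hand side is at most a constant times
\[
n^{-1/2}\sum_{l=0}^M2^{l(1/2-s)}\sqrt{l+1}+n^{-(\alpha+s)/(2\alpha+1)}\log n\lesssim\rho_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:oracle}}

The proof has five steps. We repeatedly use $n^{-1/2}\le\rho_n\le n^{-1/3}$.

\medskip
\textbf{Step 1: Good sets.} Put $\gamma=1/1000$ and
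\[
\kappa_1=n^{-\gamma},\qquad\kappa_2=n^{-10\gamma},\qquad b_\nu=\rho_n^2n^\gamma/\kappa_\nu^2\quad(\nu=1,2),\qquad\delta=b_1/\kappa_1=\rho_n^2n^{4\gamma}.
\]
Choose deterministic sets $T_j^1\subseteq T_j^2$ containing $0$ and $1$, such that $T_j^\nu$ has $O(1/\kappa_\nu)$ points and $f_j$ oscillates by at most $\kappa_\nu$ on each open interval between consecutive points. Let $G_j^\nu$ be the set of points of $[0,1]$ at distance at least $3b_\nu$ from $T_j^\nu$. Write $G_j=G_j^1\supseteq G_j^2$ and $G=\prod_jG_j$.

The complements of $G_j$ and $G_j^2$ have measures $O(\delta)$ and $O(\rho_n^2n^{31\gamma})$ respectively. Since $n\rho_n^4n^{62\gamma}\to0$, we may assume that
\begin{equation}
\label{Eq:good}
\Pn\one_{G^c}\lesssim\delta,\qquad\text{and no $\bX_i$ has two coordinates $j$ with $X_{ij}\notin G_j^2$.}
\end{equation}
By Proposition~\ref{Prop:univariate}(a) with $h=b_\nu$, there is a constant $C_1$ such that
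\begin{equation}
\label{Eq:C1}
|\tilde e_j|\le C_1\kappa_\nu\quad\text{within distance $b_\nu$ of }G_j^\nu.
\end{equation}

Given $f=\sum_jg_j\in\cF$, put $D_j=g_j-\tilde g_j$. We shift constants between the components so that the average of $D_j$ over $G_j$ is the same for all $j$. With this normalisation, define $\bar f=\sum_j\tilde g_j$, $S=f-\bar f=\sum_jD_j$ and
\[
\Psi=\max_{j,\nu}\sup_{G_j^\nu}\frac{|D_j|}{\kappa_\nu},\qquad\Delta^2=\sum_j\int_{G_j}D_j^2,\qquad E=\sum_j\Pn\min(D_j^2,1)\one_{J_n}(X_j).
\]
Let $K=6C_1+8$. In Steps 2--4 we show that $L_n(\bar f)<\infty$ and that
\begin{equation}
\label{Eq:key}
L_n(f)-L_n(\bar f)\ge c(\Delta^2+E)-C\rho_n^2\qquad\text{whenever }\Psi\le K.
\end{equation}
We may suppose that $L_n(f)<\infty$. Stationarity gives $\Pn\tilde r_jD_j\le0$, and therefore
\begin{equation}
\label{Eq:Q}
L_n(f)-L_n(\bar f)\ge\Pn Q,\qquad\text{where }Q=B(f)-B(\bar f)-\sum_j\tilde\mu_jD_j.
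\end{equation}

\textbf{Step 2: Design points outside $G$.} Suppose that $X_k\notin G_k$ at a design point. By \eqref{Eq:good} and \eqref{Eq:C1}, $|\tilde e_j|+|D_j|\lesssim\kappa_2$ there for all $j\ne k$. Let $F(t)$ be $B(t)-\tilde\mu_kt$ minus its infimum, so that $F\ge0$ and $F(\tilde\eta_k)=0$. Then
\[
Q=F(f)-F(\bar f)+\sum_{j\ne k}(\tilde\mu_k-\tilde\mu_j)D_j.
\]
All four families satisfy $\mu'\le1+\mu^2$. Since $|\mu(\tilde\eta_k)|\lesssim\log^7n$ and $|\bar f-\tilde\eta_k|\lesssim\kappa_2$, the segment from $\tilde\eta_k$ to $\bar f$ lies in $\dom(B)$, and $|\mu|\lesssim\log^7n$ on it. Hence $F(\bar f)\lesssim\kappa_2\log^7n$, and the last sum in $Q$ obeys the same bound in absolute value.

If also $X_k\in J_n$, then tameness and \eqref{Eq:curv} give $F(f)\ge c\min(D_k^2,1)-C\kappa_2$, because $f-\tilde\eta_k=D_k+O(\kappa_2)$. As $\delta\kappa_2\log^7n=o(\rho_n^2)$, we obtain
\begin{equation}
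\label{Eq:bad}
\Pn Q\one_{G^c}\ge c\sum_k\Pn\min(D_k^2,1)\one_{J_n\setminus G_k}(X_k)-o(\rho_n^2).
\end{equation}

\textbf{Step 3: Empirical and population averages on $G$.} A member of $\cK_j$ that is bounded on $G_j$ has bounded variation on the convex hull of $G_j$. Also, $G_j$ consists of $O(1/\kappa_1)$ intervals. Hence $D_j\one_{G_j}$ and $\tilde e_j\one_{G_j}$ have variation $O(1)$ and supremum $O(\kappa_1)$.

Put $a_n=n^{-1/3}\log n$. Consider any pair of functions $a$ and $b$ with variation $O(1)$, supremum $O(\kappa_1)$, $\|a\|_2\lesssim a_n+\Delta$ and $\|b\|_2\lesssim\Delta$. For $j\ne k$ and $W\in\{\one_G,w\one_G\}$, Lemma~\ref{Lem:prob}(c) and Young's inequality give
\begin{equation}
\label{Eq:cross}
|(\Pn-P)Wa(X_k)b(X_j)|\lesssim\frac{\log n}{\sqrt n}\bigl(\Delta^{3/2}+a_n\Delta^{1/2}\bigr)+o(n^{-1})\lesssim\frac{\Delta^2}{\log n}+o(n^{-1}).
\end{equation}

For the diagonal terms, let $u=D_j^2\one_{G_j}$, whose variation is $O(\kappa_1)$. Divide $[0,1]$ into cells of length between $h_1$ and $2h_1$, and replace $u$ on each cell by its infimum. This changes the empirical and population averages by $O(\kappa_1h_1)=o(n^{-1})$. Since $\xi(2h_1)=o(h_1)$, Lemma~\ref{Lem:prob}(b) gives
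\begin{equation}
\label{Eq:diag}
|(\Pn-P)Wu|=o(\Delta^2+n^{-1})\qquad\text{for }W\in\{1,\one_G\}.
\end{equation}

\textbf{Step 4: Design points in $G$.} On $G$, the values of $f$, $\bar f$ and $\tilde\eta_j$ lie in $\Theta$. Taylor expansion gives
\[
Q\ge cS^2+\sum_j\{\mu(\bar f)-\mu(\tilde\eta_j)\}D_j\ge cS^2+\sum_{j\ne k}w\tilde e_kD_j-C\sum_{j\ne k}\bigl(\tilde e_k^2+|\tilde e_k||\tilde e_j|\bigr)|D_j|.
\]
By \eqref{Eq:cross} and \eqref{Eq:diag}, the $\Pn$-average over $G$ of each term on the right differs from its $P$-average by $o(\Delta^2+n^{-1})$. We bound the three $P$-averages in turn.

First, $G$ is a product set and the $D_j$ have equal averages, so $P\one_GS^2\gtrsim\int_GS^2\gtrsim\Delta^2$. Second, integrate first in $x_k$ and apply Proposition~\ref{Prop:univariate}(c) with $I=J_n$. The set $J_n\setminus G_k$ contributes $O(\delta)=o(\rho_n)$, so $|P\one_Gw\tilde e_kD_j|\lesssim\rho_n\Delta$. Third, the last sum has $P$-average $O(a_n^2\Delta)$, by the boundedness of $p$, the Cauchy--Schwarz inequality and Proposition~\ref{Prop:univariate}(b). Therefore
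\[
\Pn Q\one_G\ge c\Delta^2-C\rho_n^2.
\]
By \eqref{Eq:diag}, we also have $\Pn D_j^2\one_{G_j}\lesssim\Delta^2+o(n^{-1})$. Together with \eqref{Eq:Q} and \eqref{Eq:bad}, this proves \eqref{Eq:key}.

\medskip
\textbf{Step 5: Localisation.} Let $f$ be an approximant of an SCMLE, so that $L_n(f)\le L_n(\bar f)$. Suppose that $\Psi>K$. Multiply all the $D_j$ by a common factor in $(0,1)$, so that $\Psi=K$. By convexity, the new function lies in $\cF$ and still satisfies $L_n(f)\le L_n(\bar f)$. So \eqref{Eq:key} gives $E\lesssim\rho_n^2$.

On the other hand, $|D_j(x)|>K\kappa_\nu/2$ for some $j$, $\nu$ and $x\in G_j^\nu$. By \eqref{Eq:C1}, $|g_j(x)-f_j(x)|>2(C_1+2)\kappa_\nu$. Apply Lemma~\ref{Lem:shape} to $g_j-f_j(x)$. It yields a subinterval of $[x-b_\nu,x+b_\nu]$, of length $b_\nu/4$, on which $|g_j-f_j(x)|>(C_1+2)\kappa_\nu$. On this subinterval $|D_j|\ge\kappa_\nu$, so $E\gtrsim\kappa_\nu^2b_\nu=\rho_n^2n^\gamma$. This is a contradiction.

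Thus every approximant satisfies
\begin{equation}
\label{Eq:conclusion}
\Psi\le K,\qquad\Delta^2+E\lesssim\rho_n^2.
\end{equation}
The convex hull of $G_j$ contains $J$, so $g_j$ and $\tilde g_j$ are bounded on $J$. It follows that $\Pn D_j^2\one_J\lesssim\rho_n^2$ and $\int_J|D_j|\lesssim\Delta+\delta\lesssim\rho_n$. Also, $|\int_J\tilde e_j|\lesssim\rho_n$ by Proposition~\ref{Prop:univariate}(c). Centring on $J$ therefore changes $D_j$, $\tilde e_j$ and $g_j-f_j$ by $O(\rho_n)$. The theorem follows on letting $m\to\infty$, by bounded convergence. \hfill$\Box$

\subsection{Proofs of Theorems~\ref{Thm:uniform} and~\ref{Thm:limit}}

Let $f=\sum_jg_j$ be a normalised approximant of an SCMLE, with residual vector $r$, and put $e_j=g_j-f_j=\tilde e_j+D_j$. By \eqref{Eq:conclusion}, the function $e_j\one_{G_j}$ has variation $O(1)$, supremum $O(\kappa_1)$ and $L_2$ norm $O(a_n)$.

Fix $j$. Let $G_{-j}=\{\bx:x_k\in G_k\text{ for all }k\ne j\}$ and $v=\sum_{k\ne j}e_k$. At the design points, define
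\[
z=\begin{cases}\mu(f)-\mu(f_0+v),&\bX\in G_{-j},\\ \clip(e_j),&\bX\notin G_{-j},\end{cases}\qquad\zeta=r+z.
\]
By \eqref{Eq:curv}, Lemma~\ref{Lem:excursion} applies to $g_j$ with this decomposition of $r$. The next result shows that the effective noise $\zeta$ is close to $\varepsilon$.

\begin{prop}
\label{Prop:noise}
Uniformly over intervals $I$,
\begin{equation}
\label{Eq:noise}
\Pn(\zeta-\varepsilon)\one_I(X_j)=-P\one_{G_{-j}}wv\one_I(X_j)+O\Bigl(n^{-1/10}\sqrt{|I|/n}+\frac{\log^8n}{n}\Bigr),
\end{equation}
and the first term on the right is $O(\rho_n|I|)$.
\end{prop}
\begin{proof}
The last claim follows by integrating $e_k$ first in $x_k$, using Proposition~\ref{Prop:univariate}(c) for $\tilde e_k$ and \eqref{Eq:conclusion} for $D_k$.

On $G_{-j}$ we have $\zeta-\varepsilon=-wv+O(v^2)$. Apply Lemma~\ref{Lem:prob}(c) with $a=e_k\one_{G_k}$ or $e_k^2\one_{G_k}$ and $b=\one_I$. This shows that the design points in $G_{-j}$ contribute the first term in \eqref{Eq:noise}, with an error of order
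\[
a_n^2|I|+a_n^{1/2}\sqrt{|I|/n}\,\log n+\frac{\log n}{n}\lesssim n^{-1/10}\sqrt{|I|/n}+\frac{\log n}{n}.
\]
It remains to bound $A(I)=\Pn(|r|+|\varepsilon|+1)\one_{G_{-j}^c}\one_I(X_j)$.

Every interval of length $C\delta$ meets $G_k$, so each $g_k$ is tame on $[C'\delta,1-C'\delta]$ for some constant $C'$. Lemma~\ref{Lem:boundary} and \eqref{Eq:good} then give $A(I)\lesssim\delta\log^2n=o(b_2)$. By \eqref{Eq:good}, $A(I)=0$ if $I\subseteq[0,3b_2)$. Hence $N_\zeta(I)=o(1)$ for all $I\subseteq[0,b_2]$ of length $h_1/4$. The same holds at the right endpoint, and for every coordinate. Since $\delta=o(b_2)$, Lemma~\ref{Lem:excursion} shows that each $g_k$ is tame on all of $J_n$. A second application of Lemma~\ref{Lem:boundary}, with $h_1$ in place of $\delta$, gives $\max_i|r_i|\lesssim\log^7n$.

Finally, Bernstein's inequality and a union bound over intervals with endpoints in $n^{-1}\mathbb{Z}$ allow us to assume that $\Pn\one_{G_{-j}^c}\one_I\lesssim\delta|I|+n^{-1}\log n$ for all $I$. Thus $A(I)\lesssim n^{-3/5}|I|+n^{-1}\log^8n$, as required.
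\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:uniform}]
For $x\in J$ and $n^{-1}\log^{16}n\le h\le a_0$, Proposition~\ref{Prop:noise}, Lemma~\ref{Lem:prob}(b) and \eqref{Eq:point} give
\[
|e_j(x)|\lesssim\omega_j(x,h)+\Bigl\{\frac{\log(3/h)}{nh}\Bigr\}^{1/2}+\rho_n.
\]
Centring changes $e_j$ by $O(\rho_n)$. In the H\"older case, $\omega_j(x,h)\lesssim h^\beta$, and we take $h=(\log n/n)^{1/(2\beta+1)}$. In the polynomial case, we take $h$ to be a small constant, so that $\omega_j(x,h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:limit}]
By symmetry, we may assume that $l_j\in\{2,4,5\}$. By \textbf{(A.4)}, terms of order $\rho_n$ are negligible, including the centring constants. Everything below applies also to the oracle estimator, with $\zeta=\varepsilon$.

For deterministic $y$ and $H$, Doob's inequality, applied conditionally on the design, gives
\[
\mathbb{E}\sup_{I\subseteq[y-H,y+H]}|\Pn\varepsilon\one_I|\lesssim\sqrt{H/n}.
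\]
Sum these bounds, divided by $H$, over dyadic $H\gtrsim h$. With \eqref{Eq:point} and Proposition~\ref{Prop:noise}, this shows that for $y\in J$ and $h\asymp n^{-1/(2k+1)}$,
\begin{equation}
\label{Eq:tight}
|e_j(y)|\lesssim\omega_j(y,h)+O_p\{(nh)^{-1/2}\}+\rho_n,
\end{equation}
where the $O_p$ bound does not depend on $y$ or $h$. If $f_j^{(k)}(x)=0$, take $h=Mn^{-1/(2k+1)}$, so that $\omega_j(x,h)=o(h^k)$. Letting $n\to\infty$ and then $M\to\infty$ shows that both estimators have error $o_p(n^{-k/(2k+1)})$, as claimed.

Now suppose that $a=f_j^{(k)}(x)/(2k)!>0$. Write $q=q_j(x)$, $h_n=\{\sigma_j^2(x)/(a^2n)\}^{1/(2k+1)}$ and $t_n=ah_n^k$. Let $g$ be the linear interpolant of the stationary version of $g_j$, and let $\ell$ be the Taylor polynomial of $f_j$ at $x$ of degree $k-1$. Define
\[
U_n(t)=\frac{(g-\ell)(x+h_nt)}{t_n},\qquad\mathbb{W}_n(t)=\frac{\Pn\varepsilon(\one_{\{X_j\le x+h_nt\}}-\one_{\{X_j\le x\}})}{qt_nh_n}.
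\]
The function $q_j$ is continuous at $x$, so $\mathbb{W}_n$ converges weakly to $\mathbb{W}$ by the functional central limit theorem. For different coordinates the covariances tend to zero, because $p$ is bounded. The corresponding Brownian motions are therefore independent.

Put $u(t)=(2k)!\,t^k/k!$. By \eqref{Eq:tight}, $U_n(t)-u(t)=O_p(1)$ for each $t$, with an asymptotic bound that does not depend on $t$. As $U_n$ is increasing ($k=1$) or convex ($k=2$), it is bounded in probability on compact sets. Moreover, $u$ is not a polynomial of degree less than $k$. So for large $T$, with probability close to one, the measure $dU_n^{(k-1)}$ has positive mass in $[-T,T]$.

With the convention $y_+^0=\one_{\{y>0\}}$, let
\[
R_n(t)=-\frac{\Pn r\,(X_j-x-h_nt)_+^{k-1}}{qt_nh_n^k}.
\]
By stationarity, $R_n\ge0$ and $\int R_n\,dU_n^{(k-1)}=0$ over every bounded interval.

On windows of width $O(h_n)$ around $x$, we have $z=\{w+o_p(1)\}e_j$ at the design points in $G_{-j}$. The other design points form a fraction $o(1)$ of those in the window, and at them $z=O_p(t_n)$. Since $r=\zeta-z$, Proposition~\ref{Prop:noise} and Lemma~\ref{Lem:prob}(b) give, locally uniformly in $t$,
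\[
\frac{\Pn r(\one_{\{X_j\le x+h_nt\}}-\one_{\{X_j\le x\}})}{qt_nh_n}=\mathbb{W}_n(t)-\int_0^t(U_n-u)+o_p(1).
\]
Let $Z_{k,n}$ be defined as $Z_k$, with $\mathbb{W}_n$ in place of $\mathbb{W}$. Then $Z_{k,n}+(-1)^kR_n$ is the sum of the $k$-fold integral of $U_n$, a random polynomial of degree less than $k$, and $o_p(1)$. The coefficients of the polynomial are tight, because $R_n$ is non-negative and, with probability close to one, has a zero in $[-T,T]$.

We can therefore pass to weak limits along subsequences, jointly with $\mathbb{W}_n$, and use Skorokhod's representation. Then $U_n\to U$ at continuity points of $U$, the measures $dU_n^{(k-1)}$ converge vaguely, and $Z_{k,n}+(-1)^kR_n\to H$ locally uniformly. The limits satisfy
\[
H^{(k)}=U,\qquad(-1)^k(H-Z_k)\ge0,\qquad\int(H-Z_k)\,dU^{(k-1)}=0.
\]
If $k=2$, then $U$ is convex, and $H=H_2$ by the uniqueness theorem quoted in Section~\ref{Sec:gam}. If $k=1$, then $H$ is a convex minorant of $Z_1$ that touches $Z_1$ on the support of $dU$. This support is unbounded in both directions, since $U(t)-2t$ is bounded in probability. Hence $H=H_1$.

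In both cases $U$ is almost surely continuous at zero, so $U_n(0)\to H_k^{(k)}(0)$. By Lemma~\ref{Lem:shape} with $h=h_1$, replacing $g$ by $g_j$ changes $U_n(0)$ by $o_p(1)$. This proves the limit law, since $t_n=a^{1/(2k+1)}\{\sigma_j^2(x)/n\}^{k/(2k+1)}$. Finally, take the subsequential limits jointly for both estimators and all the components concerned. For each component, the two limits are the same function of the same Brownian motion. This gives the remaining assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:sharp}}

\textbf{Step 1: Construction.} For all large $k$, choose disjoint intervals $I_k\subseteq[1/4,3/4]$ of length comparable to $k^{-2}$, each tiled by cells $[y-2u,y+2u]$ with $u=2^{-k}$. On the middle half $[y-u,y+u]$ of each cell, set
\[
f_{0,2}'=0,\qquad\Phi(x)=u^s\sin\{\pi(x-y)/u\}.
\]
Elsewhere, set $f_{0,2}'=1$ and $\Phi=0$. Then $\Phi$ is H\"older with exponent $s$, $|\Phi|\le1$ and $\int\Phi=\int f_{0,2}\Phi=0$. The density $p(x_1,x_2)=1+(x_1-1/2)\Phi(x_2)$ satisfies \textbf{(A.2)} and has uniform marginals. Define $\theta_n=\int\hat f_{n,2}\Phi$.

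\medskip
\textbf{Step 2: The first component.} The bound for the oracle estimator follows from Proposition~\ref{Prop:univariate}(a). For the SCMLE, let $\lambda(x)=\int_{G_2}e_2(x_2)p(x,x_2)\,dx_2$. This function is affine, with slope $\int g_2\Phi+O(\delta)$, and $\sup|\lambda|\lesssim\rho_n$. The first term on the right of \eqref{Eq:noise}, for $j=1$, equals $-\int_I\lambda$.

Now apply Lemma~\ref{Lem:excursion} with the convex function $f_1-\lambda$ in place of $f_1$. In the Gaussian family, this adds $\lambda(X_1)$ to $z$ and $\zeta$ on $G_{-1}$, and adds $O(\rho_n)$ to them elsewhere. Since $\Pn\lambda\one_I=\int_I\lambda+O(\rho_n\xi(|I|))$, the first term in \eqref{Eq:noise} cancels. The new effective noise therefore satisfies $|\Pn\zeta\one_I|\lesssim\xi(|I|)+n^{-1}\log^8n$. As in the proof of Theorem~\ref{Thm:uniform}, we get $\sup_J|e_1+\lambda|\lesssim\tau_n$. Centring on $J$ gives the stated expansion, because $\delta=o(n^{-1/2})$.

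\medskip
\textbf{Step 3: Lower bound for $\theta_n$.} For an increasing function $g$, every cell makes a non-negative contribution to $\int g\Phi$. Choose $k$ such that $u=2^{-k}\asymp n^{-1/3}\log n$. By Theorem~\ref{Thm:oracle},
\begin{equation}
\label{Eq:theta}
\theta_n\ge\int_{I_k}\tilde f_{n,2}\Phi-Cu^s\rho_n.
\end{equation}
Put $t=(nu)^{-1/2}$. Call the cell of $I_k$ centred at $y$ \emph{active} if both of the following hold:
\begin{itemize}
\item for every $y'\in[y+u/4,y+2u]$, the average of the $\varepsilon_i$ with $X_{i2}\in[y,y']$ is at least $t$;
\item for every $y'\in[y-2u,y-u/4]$, the average of the $\varepsilon_i$ with $X_{i2}\in[y',y]$ is at most $0$.
\end{itemize}
Given a design satisfying Lemma~\ref{Lem:prob}(a), the cells are active independently, each with probability bounded away from zero. To see this on the right of $y$, require the Gaussian sum over $[y,y+u/4]$ to exceed a large multiple of $\sqrt{nu}$, and control the later increments by Kolmogorov's inequality. The left is treated in the same way. Hence, with probability tending to one, there are at least $c/(u\log^2n)$ active cells.

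For $y'>y+2u$, the average of $f_2-f_2(y)$ over the design points in $[y,y']$ is at least $cu$. The average of the $\varepsilon_i$ over the same points is $O(\xi(u)/u)=o(u)$, and also $t=o(u)$. A symmetric statement holds for $y'<y-2u$.

At the design points, $\tilde g_2$ is the isotonic regression of the values $f_2(X_{i2})+\varepsilon_i$. By the max--min formula \citep{BBBB1972}, an active cell therefore has $\tilde g_2\ge f_2(y)+t$ to the right of $y+u/2$, and $\tilde g_2\le f_2(y)$ to the left of $y-u/2$. Such a cell contributes at least $tu^{1+s}/\pi$ to the integral in \eqref{Eq:theta}. Thus
\[
\theta_n\ge\frac{ctu^s}{\log^2n}-Cu^s\rho_n\gtrsim n^{-(1+s)/3}(\log n)^{s-5/2},
\]
which exceeds $n^{-(1+s)/3}(\log n)^{-3}$ for large $n$. \hfill$\Box$

\section*{Supplementary material}

\begin{proof}[Proof of Lemma~\ref{Lem:prob}]
The conditional laws of $\varepsilon$ have a uniformly bounded exponential moment. So we may assume that $\max_i|Y_i|\lesssim\log n$, and that every interval of length $1/n$ contains $O(\log n)$ design points in each coordinate.

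Apply Bernstein's inequality to each dyadic interval of length $2^{-l}$, for $l\le\lceil\log_2n\rceil$, with failure probability $2\exp(-C-l)$. Outside an event of small probability, both quantities in (b) are then $O(\{2^{-l}(l+1)/n\}^{1/2}+(l+1)/n)$ on all such intervals. A general interval $I$ is the disjoint union of at most two dyadic intervals of each length not exceeding $|I|$, and two remainders of length at most $1/n$. Summation gives (b), with $n^{-1}\log^2n$ in place of $h_0$. The case $W=1$ gives the counts in (a).

For (c), we first show that, simultaneously for all sets $A$ and $A'$ consisting of $N\ge1$ intervals in total,
\[
|(\Pn-P)W\one_A(X_j)\one_{A'}(X_k)|\lesssim\Bigl(\frac{N|A||A'|\log n}{n}\Bigr)^{1/2}+\frac{N\log n}{n}.
\]
Shrinking the intervals to have endpoints in $n^{-1}\mathbb{Z}$ costs $O(N\log n/n)$. There are at most $n^{CN}$ pairs of shrunken sets, and the variance of a summand is $O(|A||A'|)$ because $p$ is bounded. The claim follows from Bernstein's inequality and a union bound.

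By taking positive and negative parts, we may assume that $a,b\ge0$. Apply the claim to $A_t=\{a>t\}$ and $A'_{t'}=\{b>t'\}$, and integrate over $0<t<\sup a$ and $0<t'<\sup b$. If $A_t$ consists of $N(t)$ intervals, then $\int N(t)\,dt$ is at most the supremum plus the variation of $a$, and so is $O(1)$. The Cauchy--Schwarz inequality gives
\[
\int\{N(t)|A_t|\}^{1/2}\,dt\lesssim\|a\|_1^{1/2},\qquad\int|A_t|^{1/2}\,dt\lesssim n^{-1}+\|a\|_2\sqrt{\log n}.
\]
The same bounds hold for $b$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:excursion}]
Suppose that $e>t$ at all design points in $I$, or that $e<-t$ at all of them, where $0<t\le1$. It is enough to prove that $t\lesssim N_\zeta(I)$. In each case we construct an admissible $\psi$ with $\psi e\le0$ at all design points. Then $\Pn r\psi\le0$ implies
\begin{equation}
\label{Eq:test}
\Pn|z\psi|\le|\Pn\zeta\psi|.
\end{equation}
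We bound the left side from below using Lemma~\ref{Lem:prob}(a), and the right side from above by summation by parts.

\emph{Label 1.} Here $e$ is affine. With $\psi=-e/\sup|e|$, the left side of \eqref{Eq:test} is at least $ct$ and the right side is at most $CN_\zeta(I)$.

\emph{Label 2.} If $e>t$, extend $I$ leftwards, if necessary, to the start of the piece containing its first design point. Call the result $I'$. Since $e$ decreases on each piece, $e>t$ at all design points in $I'$. The function $\psi=-\one_{I'}$ is admissible, and \eqref{Eq:test} gives $t|I'|\lesssim N_\zeta(I)|I'|$. If $e<-t$, extend $I$ rightwards and take $\psi=\one_{I'}$.

\emph{Labels 4 and 5.} Interpolate $e$ linearly between design points. It is then concave on each piece, and decreasing on the first piece in the flat case. On the middle half of $I$, it has constant sign and $|e|>t$. Divide this middle half into three equal parts. If the two outer parts contain knots $a$ and $b$, apply $(*)$ with $\psi=-\sgn(e)$ on $[a,b]$. Then \eqref{Eq:test} gives $t|I|\lesssim N_\zeta(I)|I|$.

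Otherwise, one of the parts lies in a single piece $[a,b]$. Let $y$ be the midpoint of that part. Each of the two sides $[a,y]$ and $[y,b]$ has length at least $|I|/12$, so its union with $I$ is an interval of comparable length. We apply $(*)$ on $[a,b]$.

If $e(y)<-t$, then by concavity $e<-t$ on one whole side. In the flat case this is true of the right side, which we then choose. Let $H$ be the length of the chosen side. Take $\psi(x)=|x-y|/H$ on that side and $\psi=0$ on the other. Then \eqref{Eq:test} gives $tH\lesssim N_\zeta(I)H$.

If $e(y)>t$, set $\psi(y)=-1$. On a side where $e>0$ throughout, let $\psi$ be constant. On any other side, let $\psi$ be affine and vanish at the zero of $e$ on that side. Then $\psi$ is convex, and it is increasing in the flat case. By concavity, $\psi e\le0$.

Consider a side of length $H$, and let $M\ge1$ be the supremum of $|\psi|$ on it. If $\psi$ is constant there, then $e\ge t/2$ on the half nearest to $y$. If not, concavity gives $|e|\ge t|\psi|$ on the whole side, and $|\psi|\ge M/2$ on a subinterval of length $H/4$. In both cases the side contributes at least $ctMH$ to the left of \eqref{Eq:test}, and at most $CN_\zeta(I)MH$ to the right. Adding the contributions of the two sides completes the proof.
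\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:boundary}]
The first claim holds because tameness places $f(\bX_i)$ in $\Theta$. For the second, keep each estimated component on $[2\delta,1-2\delta]$, and extend it to $[0,1]$ by constants if $k_j=1$ and by supporting lines if $k_j=2$. The extension lies in $\cK_j$. It is tame on all of $[0,1]$: when $k_j=2$, tameness on $[\delta,3\delta]$ and $[1-3\delta,1-\delta]$ shows that the two slopes are $o(1/\delta)$. Let $f^*$ be the resulting additive function, and put $u_i=(f-f^*)(\bX_i)$. Then $f^*$ takes values within $o(1)$ of $[\inf f_0,\sup f_0]$, and $u_i=0$ except at the $O(n\delta)$ design points outside $[2\delta,1-2\delta]^d$. By stationarity, $\sum_i(-r_iu_i)\le0$.

For $\eta\in\Theta$, $\eta+u\in\dom(B)$ and any possible response $y$,
\[
\{\mu(\eta+u)-y\}u\ge-C(1+y^2).
\]
This is clear in the Gaussian family. In the other three families, $y\ge0$ and $\mu(\eta+u)|u|$ is bounded for $u<0$. For $u>0$, use the boundedness of $u$ (Gamma), the inequality $\mu(\eta+u)\ge cu$ (Poisson), or the boundedness of $\{1-\mu(\eta+u)\}u$ (Binomial).

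Consequently $-r_iu_i\ge-C\log^2n$ for each $i$; if the limiting fitted value is infinite, then $r_i=0$ and this is trivial. It follows that $\sum_i|r_iu_i|\lesssim n\delta\log^2n$. If $|u_i|\le\theta$, then $f(\bX_i)\in\Theta$ and $|r_i|\lesssim\log n$. Otherwise, $|r_i|\le|r_iu_i|/\theta$. Summation proves the lemma.
\end{proof}

\end{document}
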